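# Closed Forms of the Gauss Hypergeometric Series

Claude

*Autonomous unpublished manuscript*

## Abstract

In [GS82], Gessel and Stanton studied "strange" evaluations of hypergeometric series, many of them conjectured by Gosper. A typical one for the Gauss series $F={}_2F_1$ is
$$F(-n,\,-2n-\tfrac23;\,\tfrac43;\,-8)=(-27)^n\,\frac{(5/6)_n}{(3/2)_n}.$$
A sequence $u$ is a *hypergeometric term* if its *term ratio* $u(n+1)/u(n)$ is a rational function of $n$. It has a *closed form* if it is a finite sum of such terms. Computer searches have found many closed forms of
$$u(n)=F(a+a'n,\;b+b'n;\;c+c'n;\;x),\qquad (a',b',c')\in\mathbb Z^3,$$
but a search covers only finitely many directions $(a',b',c')$. One would like to know whether new evaluations keep appearing as the direction grows.

We prove that they do not. Suppose that $x\ne0,1$ and that none of the four quantities corresponding to $a$, $b$, $c-a$, $c-b$ is a fixed integer along the line. Up to Kummer's symmetries and contiguity, the closed forms then consist of Kummer's family, the dihedral family, and thirteen explicit sporadic cases.

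Up to a factor $C(n+1)/C(n)$, a term ratio is governed by the number of zeros and poles it has on each orbit of the shift (compare Payne's structure theorem for hypergeometric terms [Pay97]). We refine this count to a $2\times2$ matrix of rational functions, and show that a closed form exists exactly when the matrix can be diagonalized in a suitable constant basis. This leaves a few equations among monomials, which we solve. We deduce that Kummer's family is the only one with two free parameters.

## Contents

1. Introduction
2. Term Ratios and Monodromy
3. The Matrix Orbit Count
4. The Classification
5. The Arguments, and Two Consequences

## Chapter 1. Introduction

### 1.1 Lines

We identify sequences that agree for large $n$, and we write $e(\theta)=\exp(2\pi i\theta)$. Fix $x\in\mathbb C\setminus\{0,1\}$ and a branch of $F$ at $x$. A *line* is a sequence
$$u(n)=F(a+a'n,\;b+b'n;\;c+c'n;\;x)$$
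with $a,b,c\in\mathbb C$ and $(a',b',c')\in\mathbb Z^3\setminus\{0\}$. We assume that $c+c'n\notin\{0,-1,-2,\dots\}$ for large $n$. A gamma product formula valid for a complex parameter $n$ gives a line with a closed form, after a generic translation of $n$.

To the points $(p_1,p_2,p_3,p_4)=(0,1,1/x,\infty)$ of Euler's integral we attach
$$\alpha=(b,\;c-b,\;-a,\;a-c),\qquad m=(b',\;c'-b',\;-a',\;a'-c').$$
Both vectors have sum zero. The line is *resonant* if $m_i=0$ and $\alpha_i\in\mathbb Z$ for some $i$. In that case $F$ reduces to elementary and incomplete beta functions. We treat nonresonant lines only.

Two triples $(m,\alpha,x)$ are *equivalent* if they are related by the following operations.

* Permute the four points together with their data $(m_i,\alpha_i)$, and replace $x$ by the new cross-ratio. These are Kummer's symmetries.
* Add to $\alpha$ a complex multiple of $m$, or an integer vector with sum zero. These are translation along the line and contiguity.

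**Theorem 1.1.** *A nonresonant line has a closed form if and only if its triple is equivalent to $(dm,\alpha,x)$, where $d$ is a nonzero integer and $(m,\alpha,x)$ is one of the following.*

* *Kummer's family: $x=2$, $m_1=m_2$, $m_3$ is even, and $\alpha_1=\alpha_2$.*
* *The dihedral family: $m=(1,1,-1,-1)$, $\alpha=(0,0,\frac12,-\frac12)$, and $x$ is arbitrary.*
* *A row of the table below.*

*In each case $u$ is a sum of at most two hypergeometric terms.*

| Row | $m$ | $\alpha$ | $x$ |
|---|---|---|---|
| 1 | $(1,2,0,-3)$ | $(0,0,\frac12,-\frac12)$ | $3/4$ |
| 2 | $(2,2,0,-4)$ | $(0,0,\frac12,-\frac12)$ | $x^2+4x-4=0$ |
| 3 | $(1,1,1,-3)$ | $(0,0,0,0)$ | $x^2-x+1=0$ |
| 4 | $(1,2,-1,-2)$ | $\pm(\frac13,-\frac13,0,0)$ | $9/8$ |
| 5 | $(1,3,-1,-3)$ | $(\frac12,-\frac12,0,0)$ | $4/3$ |
| 6 | $(1,3,-2,-2)$ | $(0,0,\frac12,-\frac12)$ | $x^2-16x+16=0$ |
| 7 | $(1,1,2,-4)$ | $(0,\frac12,0,-\frac12)$ | $2$ |
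| 8 | $(2,2,1,-5)$ | $(0,0,0,0)$ | $x^2+x-1=0$ |
| 9 | $(1,3,-1,-3)$ | $\pm(\frac14,-\frac14,0,0)$ or $(\frac12,-\frac12,0,0)$ | $8/9$ |
| 10 | $(1,5,-3,-3)$ | $(0,0,\frac12,-\frac12)$ | $x^2+16x-16=0$ |
| 11 | $(1,5,-1,-5)$ | $(\frac12,-\frac12,0,0)$ | $4/5$ |
| 12 | $(2,4,-2,-4)$ | $\pm(\frac13,-\frac13,0,0)$ | $8x^2-36x+27=0$ |
| 13 | $(2,6,-4,-4)$ | $(0,0,\frac12,-\frac12)$ | $x^2+32x-32=0$ |

Kummer's family contains the theorems of Kummer and Bailey and Gauss's second theorem. The identity in the abstract belongs to row 4.

Outside the two families, then, only finitely many arguments occur, all of degree at most two over $\mathbb Q$. Only finitely many directions occur up to scaling. Closed forms that hold on residue classes of $n$ are also covered, since $m$ need not be primitive. The theorem does not say which members of a contiguity class need just one term.

### 1.2 Earlier work

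Apagodu and Zeilberger [AZ08] searched for strange evaluations by computer. Ebisu [Ebi17] derived large tables from the degeneration of contiguous relations in small directions. Beukers and Forsgård [BF22] developed his method further through Euler's integral and its saddle points. For parameters in certain regions, Iwasaki [Iwa17, Iwa19] proved rationality of the parameters, algebraicity of $x$, and finiteness for each *fixed* direction. Vidūnas [Vid02] gave two-term evaluations contiguous to known ones.

Evaluations in most rows of our table appear in these works, and we do not claim any single identity as new. What is new is that the list is complete. To our knowledge, not even finiteness over all directions was known.

Payne [Pay97] follows the factors of term ratios along lattice orbits and separates a free part $C/D$ from a product of gamma factors. We need this only for one variable, where it is classical [PWZ96]. The passage from difference equations to monodromy is the algebraic Mellin transform of Loeser and Sabbah [LS91]. Testing reducibility by a compressed resolvent is familiar from the theory of characteristic functions of operators.

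## Chapter 2. Term Ratios and Monodromy

### 2.1 Orbit counts

For $r(w)=\xi\prod_j(w+a_j)/\prod_k(w+b_k)$ with $\xi\neq0$, define the *orbit count*
$$\Omega_r(z)=\frac{\prod_j(1-e(a_j)z)}{\prod_k(1-e(b_k)z)}.$$

**Lemma 2.1.** *Two term ratios differ by a factor $C(w+1)/C(w)$, with $C$ rational, if and only if they have the same $\xi$ and the same orbit count. Every term ratio can be changed by such a factor so that no $a_j-b_k$ is an integer.*

*Proof.* The order of $\Omega_r$ at $e(-\theta)$ is the number of zeros minus the number of poles of $r$ on the orbit $-\theta+\mathbb Z$. For $C(w+1)/C(w)$ this number is zero on every orbit, and $\xi=1$. Conversely, a zero and a pole on one orbit can be removed together, because $(w+\theta+k)/(w+\theta)=C(w+1)/C(w)$ for $C=(w+\theta)_k$. ∎

### 2.2 The difference module

Put
$$\Phi=t^{\alpha_1}(1-t)^{\alpha_2}(1-xt)^{\alpha_3},\qquad \varphi=t^{m_1}(1-t)^{m_2}(1-xt)^{m_3}.$$
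Let $\mathcal O$ be the ring of regular functions on $\mathbb P^1\setminus\{p_1,\dots,p_4\}$, and set
$$\mathcal N=\mathcal O[w]\,\Phi\varphi^w\,dt\;\big/\;d\big(\mathcal O[w]\,\Phi\varphi^w\big),\qquad M=\mathbb C(w)\otimes_{\mathbb C[w]}\mathcal N .$$
The shift $T:w\mapsto w+1$ acts on both.

By nonresonance, none of the exponents $\alpha_i+m_iw\in\mathbb C(w)$ is an integer. Hence the twisted cohomology $M$ is computed by logarithmic forms [AK11, Ch. 2]. It has the basis
$$\eta_0=\frac{\Phi\varphi^w\,dt}{t(1-t)},\qquad \eta_1=\frac{t}{1-xt}\,\eta_0 .$$

**Lemma 2.2.** *If $u$ has a closed form, then $M$ has a $T$-stable subspace of dimension one. If $M$ is the direct sum of two such subspaces, then $u$ is a sum of at most two hypergeometric terms.*

*Proof.* Write $a_w=a+a'w$, and define $b_w,c_w$ likewise. Integrate $\eta\in M$ over a Pochhammer loop around $0$ and $1$, and divide by
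$$(1-e(b_w))\,(1-e(c_w-b_w))\,\Gamma(b_w)\,\Gamma(c_w-b_w).$$
This divisor is not identically zero, by nonresonance. Euler's formula shows that $\eta_0$ goes to $F/\Gamma(c_w)$ and $a_w\eta_1$ goes to $\partial_xF/\Gamma(c_w)$. Both are entire in $w$.

Now evaluate at large integers $n$ and multiply by $\Gamma(c_n)$. We obtain a $\mathbb C(w)$-linear map $J$ from $M$ to sequences, with
$$J(\eta_0)=u,\qquad J(T\eta)(n)=h(n)\,J(\eta)(n+1)$$
for a fixed nonzero rational function $h$. The second assertion follows.

The map $J$ is nonzero, since $F$ and $\partial_xF$ cannot both vanish at an ordinary point of the hypergeometric equation. Suppose $M$ is simple. Then $J$ is injective, so $u$ generates a simple difference module of dimension two. But a closed form lies in a sum of difference modules of dimension one, and every simple submodule of such a sum has dimension one. ∎

### 2.3 The monodromy representation

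Let $L$ be the rank one local system spanned by the branches of $\Phi$, and let $V=\varphi_*L$. This is a local system on $\mathbb C^*$ minus finitely many *singular values*. It has a basis $\epsilon_i$ indexed by the sheets of $\varphi$, and the monodromy permutes the lines $\mathbb C\epsilon_i$ transitively. Being induced from a character of a subgroup of finite index, $V$ is semisimple.

Let $\tau_v$ be the local monodromy at $v\in\mathbb C^*$. The *drop* of a subsystem is the sum over $v$ of the rank of $\tau_v-1$ on it. A subsystem is *ramified* if its drop is positive.

A point over $v$ of ramification index $k$ contributes $k-1$ to the drop of $V$. It contributes $k$ instead if it is one of the $p_i$ with $m_i=0$. If $\varphi$ has $\nu$ distinct zeros and poles, the Riemann–Hurwitz formula gives
$$\operatorname{drop}V=(\nu-2)+(4-\nu)=2. \tag{2.1}$$
The same count with three points in place of four gives drop $1$. We say that $V$ *splits* if it has two ramified irreducible summands.

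**Proposition 2.3.** *The line $u$ has a closed form if and only if $V$ splits. In that case $M$ is a direct sum of two $T$-stable lines, one for each ramified summand $H$. The term ratio belonging to $H$ has $\xi$ equal to the singular value of $H$, and*
$$\Omega(z)=\frac{\det(1-z\sigma_0\mid H)}{\det(1-z\sigma_\infty\mid H)}, \tag{2.2}$$
*where $\sigma_0$ and $\sigma_\infty$ are the monodromies along a small and a large counterclockwise circle.*

*Proof.* Identify $\mathcal D=\mathbb C[w]\langle T^{\pm1}\rangle$ with the ring of differential operators on $\mathbb C^*$, by $T=y$ and $w=-y\partial_y$. Then $\mathcal N$ is the direct image under $\varphi$ of the connection $\mathcal O\Phi$ [LS91].

At a point $p_i$ with $m_i=0$ this connection is its own minimal extension, because $\alpha_i\notin\mathbb Z$. Once those points are added, $\varphi$ is finite over $\mathbb C^*$. Finite direct images preserve regularity and minimal extensions [HTT08]. So $\mathcal N$ is the regular minimal extension with solution system $V$. It is therefore a direct sum of simple modules $\mathcal N_H$, one for each irreducible summand $H$ of $V$.

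A simple $\mathcal D$-module has $\mathbb C[w]$-torsion exactly when it is some $\mathcal D/\mathcal D(w-\beta)$. For $\mathcal N_H$ this means that $H$ is unramified. Thus each ramified $H$ gives a nonzero direct summand of $M$. If $V$ splits, Lemma 2.2 gives a closed form.

Conversely, let $T\eta=r(w)\eta$ with $\eta\ne0$. By Lemma 2.1 we may rescale $\eta$ so that $r=\xi A/B$, where $A=\prod(w+a_j)$, $B=\prod(w+b_k)$, and no $a_j-b_k$ is an integer. Under this condition the hypergeometric module $\mathcal D/\mathcal D(BT-\xi A)$ is simple [Kat90, Cor. 3.2.1], so it is isomorphic to $\mathcal D\eta$. A nonzero polynomial multiple of $\eta$ lies in the image of $\mathcal N$. Hence $\mathcal D\eta\cong\mathcal N_H$ for some ramified $H$.

Regularity forces $\deg A=\deg B$. The operator $BT-\xi A$ then has $y=\xi$ as its only singular point in $\mathbb C^*$, and its leading coefficient has a simple zero there. So $H$ has drop one, and by (2.1) there is a second ramified summand. Finally, the exponents of the operator are the $a_j$ at $0$ and, as powers of $y$, the $b_k-1$ at $\infty$. This gives (2.2). ∎

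Splitting is unchanged by equivalence. Indeed, adding a multiple of $m$ to $\alpha$ twists $V$ by an unramified character, and the other operations preserve the pair $(\varphi,L)$ up to a constant factor in $\varphi$. Splitting is also unchanged when $\varphi$ is replaced by $1/\varphi$.

## Chapter 3. The Matrix Orbit Count

### 3.1 The two families

**Lemma 3.1.** *In Kummer's family and in the dihedral family, $V$ splits.*

*Proof.* In Kummer's family $\varphi=\psi\circ\chi$ with $\chi=(1-2t)^2$, and $\chi_*L=L_1\oplus L_2$. Each $L_j$ has rank one on $\mathbb P^1\setminus\{0,1,\infty\}$ and is nonresonant for $\psi$. So each $\psi_*L_j$ has drop one.

In the dihedral family $\varphi=\chi^d$ with $\chi$ of degree two. The system $L$ is invariant under the involution of $\chi$, so again $\chi_*L=L_1\oplus L_2$. At the two branch points of $\chi$, each $L_j$ has monodromy $\pm1$. The product of these two signs is $e(-\alpha_1-\alpha_3)=-1$. So both $L_j$ are ramified, and so are their direct images under $y\mapsto y^d$. ∎

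**Lemma 3.2.** *If $V$ splits and has two singular values, then the line belongs to the dihedral family.*

*Proof.* Let $\tau_1,\tau_2$ be the two local monodromies. Each $\tau_j-1$ has rank one. Number the ramified summands so that $\tau_j-1$ has image in $H_j$ and vanishes on the other summand.

If $\tau_j$ were diagonal, $H_j$ would contain a basis vector, and hence all of $V$ by transitivity. So each $\tau_j$ interchanges two sheets and fixes the other basis vectors. In particular $\nu=4$.

Let $\tau_2$ interchange $\epsilon_k$ and $\epsilon_l$. Every conjugate of $\tau_1$ fixes $\epsilon_k-\epsilon_l\in H_2$. So any conjugate that moves sheet $k$ or $l$ must interchange the two, and by transitivity some conjugate does. Hence the pairs interchanged by conjugates of $\tau_1$ form a system of blocks, on which $\tau_1$ and $\tau_2$ act trivially. It follows that $\varphi=\chi^d$ with $\deg\chi=2$, and $m=d(1,1,-1,-1)$ after reordering.

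The plane spanned by $\epsilon_k,\epsilon_l$ meets each $H_j$ in a line. So $\chi_*L=L_1\oplus L_2$, where $L_1$ has monodromy $-1$ at one branch point and $1$ at the other. Since $L=\chi^*L_1$, we get $\alpha_1\equiv\alpha_2$, $\alpha_3\equiv\alpha_4$ and $\alpha_1+\alpha_3\equiv\frac12$ modulo $\mathbb Z$. ∎

### 3.2 One singular value

From now on there is a single singular value, with local monodromy $\tau$. Write $\sigma=\sigma_0$, and choose the loops so that $\sigma_\infty=\sigma\tau$. An invertible monomial matrix is diagonalizable. So we may define $P$ as the projection onto the plane $E=\operatorname{im}(\tau-1)$ along $\ker(\tau-1)$. Put
$$R(z)=P\,(1-z\sigma)^{-1}\big|_E .$$

Since $\tau-1=(\tau-1)P$, we have
$$\frac{\det(1-z\sigma\tau)}{\det(1-z\sigma)}=\det\nolimits_E\big(1-(R(z)-1)(\tau-1)\big). \tag{3.1}$$
In view of (2.2), this makes $R$ a matrix refinement of the orbit count.

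**Lemma 3.3.** *If $\tau|_E$ is not scalar, then $V$ splits if and only if $R(z)$ is diagonal in an eigenbasis of $\tau|_E$. If $\tau|_E$ is scalar, then $V$ splits if and only if the functions $R_{12}$, $R_{21}$, $R_{11}-R_{22}$ span a complex vector space of dimension at most one.*

*Proof.* The projection $P$ is a polynomial in $\tau$. If $V$ splits, the two lines $E\cap H_j$ therefore diagonalize $\tau|_E$ and $R(z)$ simultaneously. This gives the stated conditions.

Conversely, either condition provides a vector $v\in E$, independent of $z$, that is an eigenvector of both $\tau$ and $R(z)$. Then $P\sigma^kv\in\mathbb Cv$ for all $k\ge0$, so $(\tau-1)\sigma^kv\in\mathbb Cv$. The vectors $\sigma^kv$ thus span a subrepresentation of drop one. Its complement also has drop one. ∎

### 3.3 Arcs

Let $S$ be the set of sheets $i$ with $\tau\epsilon_i\ne\epsilon_i$. It has at most four elements. By transitivity, every cycle of $\sigma$ meets $S$. For $i\in S$, let $n_i\ge1$ be least such that
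$$\sigma^{n_i}\epsilon_i=c_i\,\epsilon_{\pi(i)}\quad\text{with }\pi(i)\in S .$$
Then $\pi$ is a permutation of $S$. Put $X_i=c_iz^{n_i}$ and $\Pi\epsilon_i=X_i\epsilon_{\pi(i)}$.

The compression of $(1-z\sigma)^{-1}$ to $\mathbb C^S$ is $(1-\Pi)^{-1}$, as one sees by expanding both in powers of $z$. So $R$ is the compression of $(1-\Pi)^{-1}$ to $E$. The size of the direction $m$ now enters only through the degrees of the monomials $X_i$.

Give a zero $p_i$ of $\varphi$ the *weight* $e(\alpha_i)z^{m_i}$, and a pole the weight $e(-\alpha_i)z^{-m_i}$. The weights of the zeros are the products of the $X_i$ over the cycles of $\pi$. The weights of the poles are the products over the cycles of $\tau\pi$, multiplied by the entries of $\tau$ met along the cycle. We list weights in the form (zeros; poles).

We use four further observations.

**(a)** By Riemann's existence theorem, $\pi$, $\tau$ and the $n_i$ determine the cover. Every choice of monomials in the cases of Chapter 4 occurs for some nonresonant triple, since the numbers of cycles there give genus zero.

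**(b)** Replacing $z$ by $z^d$ replaces $\varphi$ by $\varphi^d$ and does not affect Lemma 3.3. So we may assume that $\gcd(n_i)=1$.

**(c)** We may rescale the basis vectors of one $\tau$-orbit by a common constant. Suppose $X_2$ and $X_3$ are the only arcs between two such orbits, one in each direction, and they have equal degree. Then we can arrange $X_2=X_3=Y$, and we are still free to change the sign of $Y$.

**(d)** Suppose an involution $\iota$ of $S$ commutes with the permutations $\pi$ and $\tau$ and preserves the $n_i$. It extends to a deck transformation of $\varphi$. If this fixes two of the $p_i$ and interchanges the other two, then after reordering $x=2$, $m_1=m_2$, and $m_3$ is even. If the interchanged points also have congruent exponents, the line is in Kummer's family.

## Chapter 4. The Classification

Replacing $\varphi$ by $1/\varphi$ if necessary, assume that it has at least as many distinct zeros as poles. The number of zeros is the number of cycles of $\pi$. By (2.1) and transitivity, there are eight cases up to relabeling $S$.

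Below, $\omega$ is either primitive cube root of unity, $\kappa$ is a constant, and $s_j$ is the $j$th elementary symmetric polynomial. Capital letters $X,Y,Z,U,W$ denote monomials in $z$ of positive degree.

### 4.1 Some $m_i$ is zero

**Case 1: two of the $m_i$ vanish.** Here $\tau=\operatorname{diag}(\lambda_1,\lambda_2)$ and $\pi=(12)$. The off-diagonal entries of $R$ are $X_1/(1-X_1X_2)$ and $X_2/(1-X_1X_2)$. Lemma 3.3 forces $\lambda_1=\lambda_2$ and $n_1=n_2$. By (d) with $\iota=(12)$, this is Kummer's family.

**Case 2: one $m_i$ vanishes, and $p_i$ is the critical point.** Here $\tau\epsilon_1=\epsilon_2$ and $\tau\epsilon_2=\lambda\epsilon_1$ with $\lambda\ne1$, and $\pi$ is the identity. The matrix $R=\operatorname{diag}\big(1/(1-X_1),\,1/(1-X_2)\big)$ must commute with $\tau$, so $X_1=X_2$. This is again Kummer's family.

**Case 3: one $m_i$ vanishes, and $p_i$ is not the critical point.** Here $\tau$ interchanges $\epsilon_1$ and $\epsilon_2$, and $\tau\epsilon_3=\lambda\epsilon_3$ with $\lambda=e(\alpha_i)$. We have $\pi=(23)$.

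In the basis $\epsilon_1-\epsilon_2,\ \epsilon_3$, the off-diagonal entries of $R$ are nonzero constant multiples of $X_2/(1-X_2X_3)$ and $X_3/(1-X_2X_3)$. Also
$$2(R_{11}-R_{22})=\frac1{1-X_1}-\frac1{1-X_2X_3}.$$
So the condition is that $\lambda=-1$, $X_2=X_3=Y$, and
$$(1-X_1)(1+\kappa Y)=1-Y^2 .$$
Thus $X_1=\pm Y$ or $X_1=Y^2$. The weights are $(Y,Y^2;\,-Y^3)$ or $(Y^2,Y^2;\,-Y^4)$. These are rows 1 and 2.

### 4.2 A double critical point

Here $\tau=(123)$. We use the eigenbasis $\sum_j\omega^{\pm j}\epsilon_j$ of $E$.

**Case 4: $\pi$ is the identity.** The off-diagonal entries of $3R$ are $\sum_j\omega^{\pm j}/(1-X_j)$. Both vanish exactly when $X_1=X_2=X_3$. The weights $(X,X,X;\,X^3)$ give row 3.

**Case 5: $\pi=(12)$.** Both off-diagonal entries of $3R$ equal
$$\frac{X_1+X_2-1}{1-X_1X_2}+\frac1{1-X_3}.$$
So the condition is $s_1(X_1,X_2,X_3)=s_2(X_1,X_2,X_3)$.

The terms of lowest degree on the left must cancel. If all three degrees agree, then $s_1=s_2=0$, and the monomials are $X,\omega X,\omega^2X$. Otherwise two of them are $X$ and $-X$, and the third is $-X^2$.

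The weights are $(X_3,X_1X_2;\;X_2,X_1X_3)$. Up to interchanging zeros and poles, we get
$$(\omega X,\omega^2X^2;\,X,X^2),\qquad(-X,-X^3;\,X,X^3),\qquad(X,X^3;\,-X^2,-X^2).$$
These are rows 4, 5 and 6.

### 4.3 Two critical points with the same value

Here $\tau=(12)(34)$, which acts on $E$ as $-1$. We use the basis $\epsilon_1-\epsilon_2,\ \epsilon_3-\epsilon_4$.

**Case 6: $\pi=(23)$.** We find
$$2R_{21}=\frac{-X_2}{1-X_2X_3},\qquad 2R_{12}=\frac{-X_3}{1-X_2X_3},\qquad 2(R_{11}-R_{22})=\frac1{1-X_1}-\frac1{1-X_4}.$$
So the condition is that $X_2=X_3=Y$ and
$$(X_1-X_4)(1-Y^2)=\kappa Y(1-X_1)(1-X_4).$$
If $\kappa=0$, then $X_1=X_4$, and (d) with $\iota=(14)(23)$ gives Kummer's family.

Let $\kappa\neq0$, and assume $n_1\le n_4$ by symmetry. Comparing lowest degrees gives $X_1=\mu Y$ for a constant $\mu$.

If $n_4=n_1$, then $(1-X_1)(1-X_4)=1-Y^2$, so $\{X_1,X_4\}=\{Y,-Y\}$.

If $n_4>n_1$, then $\kappa=\mu$, and the equation becomes
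$$X_4\big(1-\mu Y-(1-\mu^2)Y^2\big)=\mu Y^2(\mu-Y).$$
This holds exactly when $\mu^2=1$ and $X_4=Y^2$.

The weights are $(Y,-Y,Y^2;\,-Y^4)$ or $(Y^2,Y^2,Y;\,Y^5)$. These are rows 7 and 8.

**Case 7: $\pi=(13)(24)$.** The weights are $(X_1X_3,X_2X_4;\;X_2X_3,X_1X_4)$. We have $R_{11}=R_{22}$. Over a common denominator, the off-diagonal entries have numerators
$$f=X_1+X_2-X_1X_2(X_3+X_4),\qquad g=X_3+X_4-X_3X_4(X_1+X_2).$$

If $f$ or $g$ vanishes, a comparison of degrees gives $X_2=-X_1$ and $X_4=-X_3$. The weights are then $(W,W;\,-W,-W)$, which is the dihedral family.

Otherwise $f$ and $g$ must be proportional. Rescaling one $\tau$-orbit multiplies them by reciprocal constants, so we may take $f=g$. In terms of $(Y_1,Y_2,Y_3,Y_4)=(X_1,X_2,-X_3,-X_4)$, this says
$$s_1(Y_1,\dots,Y_4)+s_3(Y_1,\dots,Y_4)=0. \tag{4.1}$$

If two of the $Y_j$ have sum zero, then (4.1) shows that the other two do as well. As $f\ne0$, this leaves $(X_1,X_2)=(X_3,X_4)$ or $(X_1,X_2)=(X_4,X_3)$. By (d), both give Kummer's family.

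Suppose no two of the $Y_j$ have sum zero. Then at least three have the lowest degree. If all four do, then $s_1=s_3=0$, and they cancel in pairs after all. So exactly three do. By symmetry they are $Y_1,Y_2,Y_3$, and their sum is zero. Equation (4.1) becomes
$$Y_4\big(1+s_2(Y_1,Y_2,Y_3)\big)=-Y_1Y_2Y_3 .$$
The right side is a monomial, so $s_2(Y_1,Y_2,Y_3)=0$. Hence $(X_1,X_2,X_3,X_4)=(\omega X,\omega^2X,-X,X^3)$. With $W=-\omega^2X^2$, the weights are $(\omega^2W,\omega W^2;\,W,W^2)$. This is row 12.

**Case 8: $\pi=(123)$.** With $\Delta=1-X_1X_2X_3$, we find
$$2R_{21}=\frac{X_2(X_1-1)}{\Delta},\qquad 2R_{12}=\frac{X_3(1-X_1)}{\Delta},\qquad 2(R_{11}-R_{22})=\frac{1-X_1-X_2X_3}{\Delta}-\frac1{1-X_4}.$$
So $X_2=X_3=Y$, and the last expression must equal $\kappa Y(1-X_1)/\Delta$. Put $U=X_1X_4Y^2$. After clearing denominators, the condition reads
$$(1-X_1)(1-X_4)(1-\kappa Y-Y^2)=1-U. \tag{4.2}$$
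The weights are $(X_4,\,U/X_4;\;X_1,\,U/X_1)$.

The third factor in (4.2) is a product of two binomials of equal degree. The roots of a binomial form a coset of a group of roots of unity. So the solutions of (4.2) correspond to partitions of a cyclic group into four cosets, two of which have the same size.

The indices $d_1,\dots,d_4$ of these cosets satisfy $\sum1/d_j=1$. No two indices are coprime, by the Chinese remainder theorem, and two of them are equal. Among the fourteen solutions of $\sum1/d_j=1$, this leaves
$$(4,4,4,4),\quad(2,6,6,6),\quad(3,3,6,6),\quad(2,4,8,8).$$
For each, the partition is unique up to translation. The corresponding factorizations are
$$\begin{aligned}
1-Z^4&=(1-Z)(1+Z)(1-iZ)(1+iZ),\\
1-Z^6&=(1+Z^3)(1-Z)(1-\omega Z)(1-\omega^2Z),\\
1-Z^6&=(1-\omega Z^2)(1-\omega^2Z^2)(1-Z)(1+Z),\\
1-Z^8&=(1+Z^4)(1+Z^2)(1-Z)(1+Z).
\end{aligned}$$

We assign two factors of equal degree to $Y$, and the other two to $X_1$ and $X_4$. Interchanging $X_1$ and $X_4$ interchanges the weights of the zeros and the poles. Up to this, the possibilities are as follows.

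| $(X_1,X_4)$ | Weights | Row |
|---|---|---|
| $(Z,\zeta Z)$, $\zeta\in\{i,-i,-1\}$ | $(\zeta Z,\zeta^{-1}Z^3;\,Z,Z^3)$ | 9 |
| $(-Z^3,Z)$ | $(Z,Z^5;\,-Z^3,-Z^3)$ | 10 |
| $(Z,-Z)$ | $(-Z,-Z^5;\,Z,Z^5)$ | 11 |
| $(W,\omega W)$, $W=\omega Z^2$ | $(\omega W,\omega^2W^2;\,W,W^2)$ | 12 |
| $(-W^2,W)$, $W=-Z^2$ | $(W,W^3;\,-W^2,-W^2)$ | 13 |

In every sporadic solution of this chapter, (b) lets us take the basic monomial $X$, $Y$ or $Z$ to have degree one. Its coefficient is arbitrary, which corresponds to adding a multiple of $m$ to $\alpha$. Reading off the weights gives the columns $m$ and $\alpha$ of Theorem 1.1.

## Chapter 5. The Arguments, and Two Consequences

### 5.1 End of the proof of Theorem 1.1

It remains to find $x$. When all $m_i$ are nonzero, the critical points of $\varphi$ over $\mathbb C^*$ are the roots $t_1,t_2$ of
$$q(t)=m_4x\,t^2+\big(m_1+m_2+(m_1+m_3)x\big)t-m_1 .$$

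The module $M$ is defined algebraically. So for fixed $m$ and rational $\alpha$, the set of $x$ for which $V$ splits is stable under $\operatorname{Aut}(\mathbb C)$. The conditions on critical points used below are stable too.

*Rows 1 and 2.* Here $\varphi$ is $t(1-t)^2$ or $t^2(1-t)^2$, and $1/x$ is a simple point of the critical fiber. So $1/x=4/3$ or $1/x=(1\pm\sqrt2)/2$, respectively.

*Rows 3 to 6.* The discriminant of $q$ vanishes. It equals $4(x^2-x+1)$, $9-8x$, $16-12x$ and $x^2-16x+16$, respectively.

*Row 7.* The involution $(14)(23)$ preserves the $n_i$, so $x=2$ by (d).

*Row 8.* The polynomial $\varphi$ has two finite critical values, each with multiplicities $(2,2,1)$. Up to affine changes it is therefore $1+T_5$, where $T_5$ is the Chebyshev polynomial. Its double zeros are $(1\pm\sqrt5)/4$ and its simple zero is $-1$. This gives $x^2+x-1=0$.

*Rows 9 to 13.* Here $m=d\,(1,N-1,-k,k-N)$, and we write $\varphi=\varphi_0^{\,d}$. Eliminating $x$ from $q(t)=0$ shows that the value of $\varphi_0$ at a critical point $t$ is $k^{-k}G(t)$, where
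$$G(t)=t(1-t)^{N-1-k}\big((N-k)t+k-1\big)^k .$$
Moreover,
$$t_1t_2=\frac1{(N-k)x},\qquad t_1+t_2=\frac{N-(k-1)x}{(N-k)x}.$$

We need $t_1\neq t_2$. If $d=1$, we need $G(t_1)=G(t_2)$. If $d=2$, we need $G(t_1)=-G(t_2)$, because equal values would make all the $n_i$ even. Expanding in symmetric functions gives the following conditions.

| Row | $(d,N,k)$ | Condition |
|---|---|---|
| 9 | $(1,4,1)$ | $9x-8=0$ |
| 10 | $(1,6,3)$ | $x^2+16x-16=0$ |
| 11 | $(1,6,1)$ | $(5x-4)(125x^2-225x+108)=0$ |
| 12 | $(2,3,1)$ | $8x^2-36x+27=0$ |
| 13 | $(2,4,2)$ | $(x-2)(x^2+32x-32)=0$ |

In row 11, Chapter 4 gives just one cover, and its four marked points are distinguished by their multiplicities. So $x$ is unique, and hence rational. Thus $x=4/5$.

In row 13, the value $x=2$ would give $\varphi$ a nontrivial deck transformation. This is impossible in Case 8, where $\pi$ and $\tau$ generate $A_4$, whose centralizer in $S_4$ is trivial.

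Together with Proposition 2.3 and Lemma 3.2, this proves that every closed form is on the list.

For the converse, Lemma 3.1 covers the two families. For each row and each listed $\alpha$, Chapter 4 exhibits monomials that satisfy Lemma 3.3. By (a) they come from some $x$, and we have just shown that this $x$ satisfies the equation of the row. Each of those equations is irreducible over $\mathbb Q$, so $V$ splits at all of its roots. Observation (b) covers the multiples of $m$, and Proposition 2.3 gives the two terms. ∎

### 5.2 The gamma factors

**Corollary 5.1.** *Suppose that $V$ splits and has one singular value $v$. For $j=1,2$, let $\lambda_j$ and $r_j(z)$ be the eigenvalues of $\tau$ and $R(z)$ on $E\cap H_j$. Then the term ratio of the $j$th summand of $M$ has*
$$\xi=v,\qquad \Omega(z)=\frac1{\lambda_j+(1-\lambda_j)\,r_j(z)} .$$
*These data determine the corresponding term up to a rational factor.*

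*Proof.* Apply (3.1) to $H_j$, and use (2.2) and Lemma 2.1. ∎

As an example, take row 7. Then $v=1/16$ and
$$R(z)=\frac1{2(1-z^2)}\begin{pmatrix}2+z&-z\\-z&2-z\end{pmatrix},\qquad \Omega(z)=\frac{1-z^2}{1\pm\sqrt2\,z+z^2}.$$
Restoring the beta factor of Euler's integral, we obtain, for large $n$,
$$F(-2n,\,n;\,2n+\tfrac12;\,2)=\frac{\Gamma(2n+\frac12)}{16^{\,n}}\left(\frac{\rho_1(n)}{\Gamma(n+\frac18)\Gamma(n+\frac78)}+\frac{\rho_2(n)}{\Gamma(n+\frac38)\Gamma(n+\frac58)}\right)$$
with rational functions $\rho_1$ and $\rho_2$.

### 5.3 Several free parameters

**Corollary 5.2.** *Let $k\ge2$, let $x\neq0,1$, and let $\gamma_1,\dots,\gamma_k\in\mathbb Z^3$ be linearly independent. Let $f(w_1,\dots,w_k)$ be the meromorphic function obtained from $F(\,\cdot\,;x)$ at the parameters $(a,b,c)+\sum w_j\gamma_j$. Assume that no $\alpha_i$ is a constant integer on this family.*

*If $f$ is a finite sum of meromorphic functions whose $k$ term ratios are rational, then $k=2$. Moreover, up to Kummer's symmetries, $x=2$, the difference $\alpha_1-\alpha_2$ is a constant integer, and $m_3$ is even for each $\gamma_j$.*

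*Proof.* Let $\Lambda$ be the lattice of vectors $m$ coming from $\sum\mathbb Z\gamma_j$. Choose $m\in\Lambda$ with $m_i\neq0$ whenever $\alpha_i$ is nonconstant. Choose it also not proportional to any permutation of the dihedral direction or of a direction in the table. This excludes finitely many proper subspaces.

The line in direction $m$ through a very general base point is nonresonant and has a closed form. By Theorem 1.1 it lies in Kummer's family. So after reordering $x=2$, and then $m_1=m_2$ or $m_3=m_4$.

A lattice is not a finite union of sublattices of smaller rank. Hence one of these two equations holds on all of $\Lambda$, say the first, and $k=2$. Now choose $m$ as before, and also with $m_3\ne m_4$. Then $\alpha_1-\alpha_2\in\mathbb Z$ and $m_3$ is even. Every class of $\Lambda/2\Lambda$ contains such an $m$, so $m_3$ is even on all of $\Lambda$. ∎
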